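\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\B{\mathbb{B}}
\def\G{\mathbb{G}}
\def\Pm{\mathbb{P}}
\def\R{\mathcal{R}}
\def\Om{\mathcal{O}}
\def\T{\mathcal{T}}
\def\W{\mathcal{W}}
\def\Sm{\mathcal{S}}
\def\Gm{\mathcal{G}}
\def\ra{\rightarrow}
\def\ov{\overline}
\def\vp{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Monodromy groups of $(\vp,\Gamma)$-modules in analytic families}
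\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a specialization theorem for the Tannakian monodromy groups of $(\vp,\Gamma)$-modules in an arbitrary family over an irreducible rigid analytic space. There is a generic group, it is attained outside a thin set, and it bounds the group at every point. We deduce a Hilbert irreducibility theorem: if one member of the family is irreducible, then so are all members outside a thin set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $K$ be a finite extension of $\Q_p$. The $p$-adic representations of $Gal(\ov{K}/K)$ form a full subcategory of the $(\vp,\Gamma)$-modules over the Robba ring, and an irreducible representation may become reducible in this larger category. By the works of Kisin \cite{Ki} and Colmez \cite{Co}, this happens for the representations attached to finite slope modular forms. The variation of submodules in families has since been studied by Kedlaya, Pottharst and Xiao \cite{KPX}, Liu \cite{Li}, Hellmann \cite{He} and Bergdall \cite{Bg}. Their interpolation theorems start from characters which are already given as analytic functions on the whole base, as is the case on an eigenvariety.

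In this paper we take an arbitrary family $D$ over a rigid space $X$, with no characters given, and we ask how the submodules of the fibers $D_x$ and of all their tensor powers vary with $x$. These submodules are governed by an algebraic group $G_x$, the Tannaka group of $D_x[1/t]$, which we call the monodromy group. For $\ell$-adic local systems the corresponding question is answered by Serre's form of Hilbert's irreducibility theorem (\cite{Se}, 10.6). For differential equations there are the specialization theorems of Katz (\cite{Ka}, 2.4), Hrushovski \cite{Hr} and Feng--Wibmer \cite{FW}. In our setting the reducible locus is only the image of a non-proper analytic map. A priori a family could be reducible on a small ball and irreducible elsewhere, so even the existence of a generic group is in question.

We have not seen the problem treated in this generality, but there are two closely related results in rank two. Berger and Chenevier \cite{BCh} used thin sets to show that most members of certain local deformation spaces are not potentially trianguline. Diao and Liu \cite{DL} showed that a family of finite slope eigenforms over a punctured disc keeps a finite slope at the puncture; see \cite{Z} for Hilbert modular forms. The proof in \cite{DL} identifies a crystalline period with the only de Rham period of the family. We have to work with all tensor powers of $D$, in which the Sen weight $0$ occurs with large multiplicity, and there such an identification is not available.

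Let $L$ be a finite extension of $\Q_p$. By a point of a rigid space we mean an $\ov{L}$-point. A set of points is \emph{thin} if it lies in a countable union of locally closed analytic subsets of smaller dimension; on a curve this means countable. We write $H_x\subset GL_n$ for the monodromy group of the semisimplification of $D_x[1/t]$, a reductive group which may be disconnected. Our main result is as follows.

\begin{theorem}\label{main}
Let $X$ be a reduced and geometrically irreducible rigid analytic space over $L$, and let $D$ be a family of $(\vp,\Gamma)$-modules of rank $n$ over $X$. There exist an integer $g$, a reductive subgroup $H\subset GL_{n,\ov{L}}$ and a thin subset $S\subset X$ with the following properties.
\begin{enumerate}
\item For every $x\in X$, we have $\dim G_x\leq g$, and $H_x$ is conjugate to a subgroup of $H$.
\item For $x\notin S$, we have $\dim G_x=g$, and $H_x$ is conjugate to $H$.
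\item Suppose $X=\Sp A$, and put $\ov{A}=A\otimes_L\ov{L}$. Let $V$ be the projective $\ov{A}$-module on whose fibers the groups $G_x$ act. There is an algebraic subgroup $G_\eta$ of the generic fiber of $GL(V)$ whose closure $\Gm$ in $GL(V)$ satisfies $G_x\subset\Gm_x$ for every $x$, and $G_x=\Gm_x$ for $x\notin S$.
\item If $D_x$ is irreducible for one point $x$, then it is irreducible for all $x\notin S$.
\end{enumerate}
\end{theorem}

There is no hypothesis on $p$, on $K$ or on the Sen weights, and $D$ need not be \'etale. The complement of $S$ is dense among the smooth points of $X$ over each finite extension of $L$. The group $H$ can be bounded from below by looking at de Rham points: it contains a conjugate of the image of each of their semisimplified Weil group representations (Corollary \ref{deRham}).

The main point of the proof is that a rank one submodule cannot run off to infinite slope over a point of the base. If it did, we would find many vectors which almost satisfy one and the same $p$-adic differential equation. Their slopes force their leading exponents to be distinct but not too far apart, and this contradicts a Wronskian estimate of Dwork and Robba \cite{DR}. We then define the generic group as a stabilizer of lines, following the usual procedure of differential Galois theory.

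Section 2 contains the definitions and the results which we quote. In section 3 we prove the bound on slopes. We use it in section 4 to show that the top dimensional families of rank one submodules are finite over the base. Section 5 gives an analytic continuation principle for submodules, and the main theorem is proved in section 6.

\section{$(\vp,\Gamma)$-modules and monodromy groups}

We normalize the valuation by $v(p)=1$. We assume that $L$ contains the images of all embeddings $\sigma:K\ra\ov{L}$, and we replace $L$ by a finite extension whenever this is convenient. All rigid spaces are separated and have a countable admissible affinoid cover.

\subsection{Thin sets}
Let $X$ be a reduced rigid space of pure dimension $d$. The following is a variant of the notion used in \cite{BCh}.

\begin{definition}
A set of points of $X$ is thin if it is contained in a countable union of sets $W_i$, where $W_i$ is a Zariski closed subset of dimension $<d$ in an affinoid open of $X_{L_i}$, for some finite extension $L_i$ of $L$.
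\end{definition}

\begin{lemma}\label{thin}
\begin{enumerate}
\item If $Z\ra X$ has finite fibers and $\dim Z<d$, then its image is thin.
\item For every finite extension $L'$ of $L$, the complement of a thin set is dense in the set of smooth $L'$-points of $X$. In particular a dense Zariski open subset of $X$ is not thin.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $Z=\Sp B$ and $X$ are affinoid. Let $x\in X$. Each affinoid generator of $B$ satisfies a monic equation over $\Om_L$ modulo $\mathfrak{m}_xB$. By Nakayama's lemma, $Z\ra X$ is therefore finite over a small affinoid neighborhood of $x$. In this neighborhood the image is Zariski closed of dimension $<d$. Since $X(\ov{L})$ is second countable, countably many such neighborhoods cover it.

(2) Near a smooth $L'$-point, $X$ is a polydisc, whose $L'$-points form a complete metric space. Each $W_i$ meets this space in a locally closed set with empty interior. We conclude by Baire's theorem.
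\end{proof}

\subsection{Families of $(\vp,\Gamma)$-modules}
For an affinoid $L$-algebra $A$, let $\R_A$ be the relative Robba ring of $K$, written $\R_A(\pi_K)$ in \cite{KPX}. Let $\Gamma=Gal(K(\mu_{p^\infty})/K)$, and let $t$ be the usual period of the cyclotomic character. A $(\vp,\Gamma)$-module over $\R_A$ is a finite projective module $M$ with commuting continuous semilinear actions of $\vp$ and $\Gamma$, such that $\vp^\ast M\simeq M$. Families over general rigid spaces are defined by gluing. Every family of Galois representations gives one, see \cite{BCo} and \cite{KPX} 2.2. Fibers $M_x$ are always taken with coefficients extended to $\ov{L}$. We call $M_x$ irreducible if it has no saturated $(\vp,\Gamma)$-submodule other than $0$ and $M_x$.

Let $\T$ and $\W$ be the rigid spaces of continuous characters of $K^\times$ and $\Om_K^\times$. We fix a uniformizer $\varpi$ of $K$ and identify $\T=\W\times\G_m$ by $\delta\mapsto(\delta|_{\Om_K^\times},\delta(\varpi))$. Let $q=p^f$ be the cardinality of the residue field of $K$. We will use the following facts.

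\begin{theorem}[\cite{KPX}, Theorems 4.4.3, 4.4.5 and section 6.2]\label{KPX}
Let $M$ be a $(\vp,\Gamma)$-module over $\R_A$.
\begin{enumerate}
\item There is a complex $P^0\ra P^1\ra P^2$ of finite projective $A$-modules with a quasi-isomorphism to the Herr complex of $M$, and it computes the cohomology of every fiber. In particular $M_x^{\vp=1,\Gamma=1}=\ker(P^0_x\ra P^1_x)$.
\item Each continuous $\delta:K^\times\ra A^\times$ gives a rank one module $\R_A(\delta)$, compatibly with tensor products and base change. Over a field every rank one module is of this form. If $\delta$ is trivial on $\Om_K^\times$, then $\R_A(\delta)$ has a basis $e$ which is fixed by $\Gamma$ and satisfies $\vp^f(e)=\delta(\varpi)e$.
\item Over a field, $\R(\delta)[1/t]\simeq\R(\delta')[1/t]$ only if $\delta/\delta'=\prod_\sigma\sigma^{k_\sigma}$ with $k_\sigma\in\Z$.
\item For each $\sigma$ there is a monic Sen polynomial in $A[U]$, compatible with base change and multiplicative in exact sequences. With a suitable sign convention, its root for $\R_A(\delta)$ is the weight $\wt_\sigma(\delta)$.
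\end{enumerate}
\end{theorem}

\subsection{Monodromy groups}
The modules $M[1/t]$, where $M$ is a $(\vp,\Gamma)$-module with coefficients in a varying finite extension of $L$, form a rigid abelian tensor category over $\ov{L}$ with $\End(1)=\ov{L}$. The subobjects of $M[1/t]$ correspond to the saturated submodules of $M$. See \cite{BHS} 3.3, or \cite{FF} chapter 10.

We choose a fiber functor which makes sense in families. The ring $\R_L$ is the union of the rings of functions on spaces $Y^r$, for small $r>0$. Each $Y^r$ is geometrically a finite union of half open annuli, and $\vp$ defines finite surjective maps $Y^{r/p}\ra Y^r$. Fix points $y_m\in Y^{r/p^m}$ with $\vp(y_{m+1})=y_m$ and $t(y_0)\neq0$. Then $t(y_m)\neq0$ for all $m$. A $(\vp,\Gamma)$-module $M$ over $\R_A$ can be evaluated at $y_m$ for large $m$, and the isomorphism $\vp^\ast M\simeq M$ identifies the results for different $m$. We obtain a finite projective module $\omega(M)$ over $\ov{A}=A\otimes_L\ov{L}$. Its formation commutes with tensor operations and with base change. Over a point, $\omega$ is an exact faithful tensor functor on the above category.

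\begin{definition}
Let $D$ be a family over $X$ and $x\in X$. The monodromy group $G_x\subset GL(\omega(D_x))$ is the Tannaka group, for the functor $\omega$, of the subcategory generated by $D_x[1/t]$. We denote by $H_x$ its image in the semisimplification of $\omega(D_x)$.
\end{definition}

As a subgroup of $GL_n$, the group $H_x$ is well defined up to conjugacy, and it is conjugate to any Levi subgroup of $G_x$. For any $M$, we call a subspace of $\omega(M_x)$ \emph{stable} if it comes from a subobject of $M_x[1/t]$. By Tannakian duality \cite{DM}, this means that it is invariant under the monodromy group of $M_x$. Thus a subspace $E$ of dimension $a$ is stable if and only if the line $\wedge^aE\subset\omega(\wedge^aM_x)$ is stable.

By a \emph{tensor construction} we mean a finite direct sum of modules $D^{\otimes a}\otimes(D^\vee)^{\otimes b}$. There are countably many of these. By Chevalley's theorem, $G_x$ is the stabilizer of a stable line in $\omega(M_x)$ for some tensor construction $M$, which may depend on $x$.

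\section{Approximate solutions and slopes}

\subsection{Wronskians on an annulus}
Let $I$ be a closed interval with positive rational endpoints. Let $\R^I$ be the ring of analytic functions over $L$ on the annulus $v(T)\in I$, and let $F$ be its fraction field. For $\rho\in I$, the formula
\[v_\rho\Big(\sum_i a_iT^i\Big)=\min_i\,(v(a_i)+i\rho)\]
defines a valuation on $F$. Put
\[\partial=T\frac{d}{dT},\qquad \partial^{[s]}=\frac{T^s}{s!}\frac{d^s}{dT^s},\]
so that $\partial^{[s]}T^i=\binom{i}{s}T^i$. These operators do not decrease $v_\rho$ on $\R^I$. The same is true on $F$. Indeed $h\mapsto h^{-1}\sum_s\partial^{[s]}(h)Z^s$ is multiplicative, and the power series with integral coefficients and constant term $1$ form a group.

Fix an irrational number $r\in I$, and let $\Om\subset F$ be the valuation ring of $v_r$. For $0\neq y\in\R^I$, the minimum defining $v_r(y)$ is attained at a single index $i$. We call it the \emph{leading exponent} of $y$. The next lemma and its proof are due to Dwork and Robba \cite{DR}.

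\begin{lemma}\label{DR}
Let $N\geq1$ and $\nu=\lfloor\log_pN\rfloor$. For $y\in F^m$, let $\Lambda(y)$ be the $\Om$-module spanned by the vectors $T^ky^{(k)}$ with $0\leq k<m$. Then
\[\partial^{[s]}y\in p^{-(m-1)\nu}\Lambda(y)\qquad(0\leq s\leq N).\]
\end{lemma}
\begin{proof}
For $h\in F^\times$, the Leibniz rule gives $\Lambda(hy)=h\Lambda(y)$ and $\partial^{[s]}(hy)\in h\sum_{i\leq s}\Om\,\partial^{[i]}y$. We may therefore scale $y$. The case $y=0$ being trivial, we may assume after reordering that $y=(1,y_2,\dots,y_m)$. The assertion is now clear if $m=1$ or $s=0$. Otherwise put $w=(y_2',\dots,y_m')$. Then $(0,T\Lambda(w))\subset\Lambda(y)$ and
\[\partial^{[s]}y=\Big(0,\frac{T}{s}\,\partial^{[s-1]}w\Big).\]
Since $v(s)\leq\nu$, the lemma follows by induction on $m$.
\end{proof}

\begin{proposition}\label{approx}
Let $\mathcal{L}\in F[\partial]$ be monic of order $n\geq1$. Let $y_0,\dots,y_n\in\R^I$ be nonzero, with leading exponents $0\leq N_0<\dots<N_n\leq N$. Then
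\[\min_i\big(v_r(\mathcal{L}y_i)-v_r(y_i)\big)\leq n(n+1)\log_pN.\]
\end{proposition}
\begin{proof}
Let $s$ be the left hand side, and consider the determinants
\[W=\det(\partial^ky_i)=\det(T^ky_i^{(k)}),\qquad W'=\det(\partial^{[N_k]}y_i),\]
where $0\leq k,i\leq n$. In the first one we can replace the row $(\partial^ny_i)_i$ by $(\mathcal{L}y_i)_i$. Hence $v_r(W)\geq s+\sum_iv_r(y_i)$.

Modulo the maximal ideal of $\Om$, the quotient $\partial^{[N_k]}y_i/y_i$ is congruent to $\binom{N_i}{N_k}$. These binomial coefficients form a unitriangular matrix, so $v_r(W')=\sum_iv_r(y_i)$. Finally, Lemma \ref{DR} applied to each row of $W'$ gives $v_r(W')\geq v_r(W)-n(n+1)\log_pN$. The three relations together prove the proposition.
\end{proof}

\subsection{Slopes near a puncture}

\begin{proposition}\label{slope}
Let $M$ be a family of $(\vp,\Gamma)$-modules over the closed unit disc with coordinate $u$, and let $\alpha\neq0$ be a meromorphic function on the disc. Suppose that for all large integers $j$, the fiber of $M$ at $u=p^j$ contains a nonzero $\Gamma$-invariant vector $e_j$ with
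\[\vp^f(e_j)=\alpha(p^j)e_j.\]
Then $\alpha$ has neither a zero nor a pole at $u=0$.
\end{proposition}
\begin{proof}
We may take the $e_j$ to be defined over $L$. Induction from $K$ to $\Q_p$ does not change the space of $\Gamma$-invariants or the action of $\vp$ on it. So, keeping the integer $f$, we may assume that $M$ is a module over the Robba ring of $\Q_p$. Its variable is $T$, with $\vp(T)=(1+T)^p-1$ and $t=\log(1+T)$. Let $n$ be the rank of $M$, and let $a$ be the order of $\alpha$ at $0$. For large $j$ we have
\[\lambda_j:=v(\alpha(p^j))=aj+O(1).\]
Here and below the implied constants are independent of $j$. We must show that $a=0$.

First we place all the $e_j$ on one annulus. Choose a rational number $r_0<1/(p-1)$ such that $M$, with its actions of $\vp$ and $\Gamma$, has a model over $0<v(T)\leq r_0$. For $\rho\leq r_0$, the left inverse $\psi$ of $\vp$ takes sections over $(0,\rho/p]$ to sections over $(0,\rho]$. Applying the identity $e_j=\alpha(p^j)\psi^f(e_j)$ repeatedly, we see that $e_j$ is defined over $(0,r_0]$.

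Fix an irrational $r>0$ with $qr<r_0$, and an interval $I\subset(0,r_0]$ with rational endpoints which contains $[r/q,qr]$. Let $M^I$ be the restriction of $M$ to $I$. Its fiber at $u=0$ is free, because $\R^I$ is a principal ideal domain. Any lift of a basis is a basis of $M^I$ over a smaller disc around $0$. We pass to this disc, and regard $e_j$ as a column vector in $(\R^I)^n$ for large $j$. The valuation of a vector is the minimum of the valuations of its entries.

Next we use the two actions. The matrix of $\vp^f$ is invertible over $I\cap q^{-1}I$, and it is bounded together with its inverse, uniformly in $u$. Since $v_\rho(\vp^fh)=v_{q\rho}(h)$ for $q\rho\leq r_0$, we obtain
\begin{equation}\label{frob}
v_{q\rho}(e_j)=v_\rho(e_j)+\lambda_j+O(1)\qquad(\rho=r/q,\ r).
\end{equation}
For $\gamma\in\Gamma$ close to $1$, the operator $\gamma-1$ has small norm on the Banach module $M^I$. Let $\nabla=\log\gamma/\log\chi(\gamma)$, where $\gamma\neq 1$ and $\chi$ is the cyclotomic character. This is a connection over the derivation $t(1+T)\,d/dT$, as in \cite{Be1}. Its matrix $B(u)$ is analytic in $u$, so $v_\rho(B(p^j)-B(0))\geq j-O(1)$ for $\rho\in I$. As $\nabla e_j=0$, putting $C=\frac{T}{t(1+T)}B(0)\in M_n(F)$ we get
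\begin{equation}\label{conn}
v_\rho(\partial e_j+Ce_j)\geq v_\rho(e_j)+j-O(1)\qquad(\rho=r/q,\ r,\ qr).
\end{equation}

We now pass to a scalar equation. By the cyclic vector theorem, there is a row vector $c_0\in F^n$ such that, with $c_{i+1}=\partial c_i-c_iC$, the vectors $c_0,\dots,c_{n-1}$ form a basis of $F^n$. After scaling, $c_0$ has entries in $\R^I$. Write $c_n=\sum_{i<n}b_ic_i$, and put
\[\mathcal{L}=\partial^n-\sum_{i<n}b_i\partial^i,\qquad y_j=c_0e_j\in\R^I.\]
We have $\partial(c_ie_j)=c_{i+1}e_j+c_i(\partial e_j+Ce_j)$. By (\ref{conn}) and induction on $i$, for the three values of $\rho$,
\[v_\rho(\partial^iy_j-c_ie_j)\geq v_\rho(e_j)+j-O(1)\qquad(0\leq i\leq n).\]
Also $\min_{i<n}v_\rho(c_ie_j)=v_\rho(e_j)+O(1)$ and $\min_{i<n}v_\rho(\partial^iy_j)=v_\rho(y_j)$. For large $j$ it follows that $y_j\neq0$, that $v_\rho(y_j)=v_\rho(e_j)+O(1)$, and that
\begin{equation}\label{small}
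v_r(\mathcal{L}y_j)-v_r(y_j)\geq j-O(1).
\end{equation}

Let $N_j$ be the leading exponent of $y_j$. Then $v_\rho(y_j)\leq v_r(y_j)+N_j(\rho-r)$ for all $\rho\in I$. Taking $\rho=qr$ and $\rho=r/q$, and using (\ref{frob}), we find
\begin{equation}\label{lead}
\lambda_j-O(1)\leq(q-1)rN_j\leq q\lambda_j+O(1).
\end{equation}
This is impossible if $\lambda_j\ra-\infty$, so $a\geq0$. Suppose that $a>0$. Then (\ref{lead}) shows that, for large $j$, the leading exponents at the $n+1$ indices
\[j,\ (q+1)j,\ \dots,\ (q+1)^nj\]
are positive, strictly increasing and $O(j)$. Proposition \ref{approx} and (\ref{small}) give $j\leq n(n+1)\log_pj+O(1)$, which is false for large $j$. Hence $a=0$.
\end{proof}

\section{The space of rank one submodules}

In this section and the next one, $X=\Sp A$ is reduced and geometrically irreducible of dimension $d$, and $M$ is any $(\vp,\Gamma)$-module over $\R_A$.

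\begin{definition}
Let $\Sigma(M)\subset X\times\T$ be the set of pairs $(x,\delta)$ such that $\Hom(\R(\delta),M_x)\neq0$, and such that for each $\sigma$ the weight $\wt_\sigma(\delta)$ is a root of the $\sigma$-Sen polynomial of $M_x$.
\end{definition}

By Theorem \ref{KPX} (1), applied to $M(\delta^{-1})$ over the affinoid opens of $X\times\T$, this is a closed analytic subset. We give it the reduced structure. If $\R(\delta)$ is a saturated submodule of $M_x$, then $(x,\delta)\in\Sigma(M)$.

The fibers of $\Sigma(M)\ra X$ are finite. Indeed $\R(\delta)[1/t]$ must be one of the Jordan--H\"older factors of $M_x[1/t]$. By Theorem \ref{KPX} (3), this factor and the weights of $\delta$ determine $\delta$, and there are finitely many choices for the weights. So the countably many irreducible components of $\Sigma(M)$ have dimension at most $d$. By Lemma \ref{thin}, those of dimension $<d$ have thin image.

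\begin{theorem}\label{finite}
Every irreducible component of $\Sigma(M)$ of dimension $d$ is finite and surjective over $X$.
\end{theorem}

We will show that such a component is algebraic in the direction of $\G_m$, and then apply Proposition \ref{slope} at its boundary. Let $\B^d$ be the closed unit polydisc.

\begin{lemma}\label{poly}
Let $Z\subset\B^d\times\G_m$ be a closed analytic subset of pure dimension $d$, with finite fibers over $\B^d$. Let $\alpha$ be the coordinate of $\G_m$. Then $Z$ is the zero set of a polynomial $P\in\Om(\B^d)[\alpha]$ whose coefficients have no common zero.
\end{lemma}
\begin{proof}
The ideal sheaf of $Z$ is invertible. Let $U_k=\B^d\times\{-k\leq v(\alpha)\leq k\}$. Line bundles on a product of closed discs and annuli are trivial (\cite{vdP}, Theorem 3.25), so the ideal has a generator $P_k$ on $U_k$. The unit $P_{k+1}/P_k$ on $U_k$ has the form $c\,\alpha^i(1+h_k)$. Here $c\in\Om(\B^d)^\times$, and $h_k$ is a Laurent series in $\alpha$ without constant term, of norm $<1$ on $U_k$. Rescaling the $P_k$ one after another, we may assume that $c\,\alpha^i=1$. For $l\leq k$, the norm of $h_k$ on $U_l$ is at most $p^{l-k}$. Hence the $P_k$ converge to a global generator $P=\sum_{i\in\Z}a_i\alpha^i$, with $a_i\in\Om(\B^d)$.

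By Lemma \ref{thin} there is a point $b\in\B^d$ at which none of the nonzero $a_i$ vanishes. If there were infinitely many of them, the Newton polygon of $P(b,\alpha)$ would have infinitely many slopes, and the fiber of $Z$ at $b$ would be infinite. So $P$ is a Laurent polynomial, and we multiply it by a power of $\alpha$. A common zero of the $a_i$ would also give an infinite fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $Z$ be such a component. Up to a finite map and a linear change of coordinates, the weight map on $\W$ is a product of logarithms on open unit discs. The inverse image of a closed disc under the logarithm is an admissible disjoint union of affinoids, each finite over that disc. The roots of the Sen polynomials are bounded on $X$. It follows that the conditions on the weights cut out in $X\times\W$ an admissible disjoint union of affinoids, each finite over $X$. Since $Z$ is connected, it is a closed subset of $X_1\times\G_m$ for one of these affinoids $X_1$.

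Choose a finite surjective map $X\ra\B^d$. The image of $Z$ in $\B^d\times\G_m$ satisfies the hypotheses of Lemma \ref{poly}. Let $P$ be the resulting polynomial. Its homogenization defines a closed subspace of $X_1\times\Pm^1$, which is finite over $X_1$ because the coefficients of $P$ have no common zero. This subspace is thus an affinoid of dimension $d$, and $Z$ is an irreducible component of its Zariski open subset $\alpha\neq0,\infty$. By \cite{Con} 2.2, $Z$ is a dense Zariski open subset of one of its irreducible components $\ov{Z}$. The space $\ov{Z}$ is finite over $X$, and it surjects onto $X$ for reasons of dimension.

Suppose that there is a point $z\in\ov{Z}\setminus Z$. Take an irreducible closed curve in the affinoid $\ov{Z}$ which passes through $z$ and meets $Z$. A small neighborhood of a point above $z$ in its normalization is a disc, after enlarging $L$. We get a map from the closed unit disc to $\ov{Z}$ which sends $0$ to $z$ and all other points into $Z$. On this disc $\alpha$ is meromorphic, with a zero or a pole at $0$.

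Let $\delta_0$ be the character of $\Om_K^\times$ given by the map from the disc to $\W$, extended to $K^\times$ by $\delta_0(\varpi)=1$. It is defined on the whole disc. By Theorem \ref{KPX} (2), the fiber of $M(\delta_0^{-1})$ at each $u\neq0$ contains a nonzero $\Gamma$-invariant vector on which $\vp^f$ acts by $\alpha(u)$. This contradicts Proposition \ref{slope}. Hence $Z=\ov{Z}$.
\end{proof}

\section{Analytic continuation of submodules}

For $z=(x,\delta)\in\Sigma(M)$, the natural map
\[\Hom(\R(\delta),M_x)\otimes\omega(\R(\delta))\longrightarrow\omega(M_x)\]
is injective, since $\omega$ is faithful. Let $E_z$ be its image. Every line in $E_z$ is stable. Conversely, a stable line in $\omega(M_x)$ comes from a saturated submodule of rank one, so it lies in $E_z$ for some $z$ above $x$.

\begin{lemma}\label{present}
Let $Z$ be an irreducible component of $\Sigma(M)$ of dimension $d$. After enlarging $L$, there are finite projective $\Om(Z)$-modules $Q^0,Q^1$ and linear maps
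\[\beta:Q^0\ra Q^1,\qquad \ev:Q^0\ra\omega(M)\otimes\Om(Z),\]
such that for every $z\in Z$, the map $\ev_z$ takes $\ker\beta_z$ isomorphically onto $E_z$.
\end{lemma}
\begin{proof}
By Theorem \ref{finite}, $Z$ is affinoid. Let $P^\bullet$ be the complex of Theorem \ref{KPX} (1) for the family $M(\delta^{-1})$ over $Z$. The image of $P^0\ra M(\delta^{-1})$ is finitely generated, so it can be evaluated at $y_m$ for some large $m$. This gives a map $P^0\ra\omega(M(\delta^{-1}))$. We tensor it, and the map $P^0\ra P^1$, with the line bundle $\omega(\R(\delta))$.
\end{proof}

\begin{theorem}\label{cont}
Let $Y$ be a closed subscheme of the Grassmannian of $a$-dimensional subspaces of $\omega(M)$ over $\Spec\ov{A}$. The set of points $x$ such that some subspace $E\in Y_x$ is stable is either thin or equal to $X$.
\end{theorem}
\begin{proof}
Replacing $M$ by $\wedge^aM$, we may assume that $a=1$. Let $Z$ be a component of $\Sigma(M)$ of dimension $d$. In the projective bundle of lines in $Q^0$, consider the lines which are killed by $\beta$ and are mapped by $\ev$ into the affine cone over $Y$. They form a Zariski closed subset. As $Z$ is finite over $X$, the image $X_Z$ of this subset in $X$ is Zariski closed. By Lemma \ref{present}, $x$ lies in $X_Z$ if and only if $E_z$ contains a line of $Y_x$ for some $z\in Z$ above $x$.

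The set in the statement contains each $X_Z$. It is contained in the union of the $X_Z$ and of the images of the components of dimension $<d$. So either some $X_Z$ is equal to $X$, or the set is thin.
\end{proof}

Taking for $Y$ the whole Grassmannian, we get the following.

\begin{corollary}
If $M_x$ has a saturated submodule of rank $a$ for all $x$ in a set which is not thin, then it has one for every $x\in X$.
\end{corollary}

\section{Families of monodromy groups}

We first keep the assumption that $X=\Sp A$ is affinoid, reduced and geometrically irreducible of dimension $d$. Let $D$ be a family of rank $n$ over $X$. Put $V=\omega(D)$, and let $\eta$ be the generic point of $\Spec\ov{A}$. In the next two propositions, open sets are Zariski open subsets of $\Spec\ov{A}$.

\begin{proposition}\label{generic}
There are a dense open set $U$ and a closed subgroup scheme $\Sm\subset GL(V)|_U$, flat over $U$, such that $G_x\subset\Sm_x$ for all $x\in U$, with equality outside a thin set.
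\end{proposition}
\begin{proof}
Let $M$ be a tensor construction and let $Z$ be a component of $\Sigma(M)$ of dimension $d$. By Theorem \ref{finite}, there is a dense open set $U_Z$ over which $Z$ is finite \'etale and the map $\beta$ of Lemma \ref{present} has constant rank. Above $U_Z$ the spaces $E_z$ form an algebraic subbundle of the pullback of $\omega(M)$. The condition of acting by a scalar on this subbundle defines a closed subgroup scheme $\Sm_Z\subset GL(V)|_{U_Z}$. Its fiber at $x$ consists of the elements which act by a scalar on $E_z$ for each $z\in Z$ above $x$. As all lines in $E_z$ are stable, this fiber contains $G_x$.

Let $G_\eta$ be the intersection of the generic fibers of the $\Sm_Z$, over all $M$ and $Z$. Finitely many of them suffice to cut it out. Let $\Sm$ be the intersection of these finitely many group schemes, over a dense open set $U$ on which it is defined and flat. Then $G_x\subset\Sm_x$ for $x\in U$. By flatness, $\Sm\subset\Sm_Z$ over $U\cap U_Z$ for every $M$ and $Z$.

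Remove from $U$ the complements of all the $U_Z$, and the images of all components of dimension $<d$ of all the $\Sigma(M)$. We have removed a thin set. If $x$ is one of the remaining points, then every stable line in a tensor construction lies in some $E_z$ with $z$ on a component of dimension $d$. So it is preserved by $\Sm_x$. Chevalley's theorem gives $\Sm_x\subset G_x$.
\end{proof}

\begin{proposition}\label{special}
Let $G_\eta$ be the generic fiber of $\Sm$, and let $x$ be any point of $X$.
\begin{enumerate}
\item We have $\dim G_x\leq\dim G_\eta$.
\item Let $m\geq1$. A regular function on the $\ov{A}$-scheme $GL(V)^m$ which vanishes on $G_\eta^m$ also vanishes on $G_x^m$.
\end{enumerate}
\end{proposition}
\begin{proof}
We enlarge $L$ so that $V$ is defined over $A$. For $k\geq1$, let $M=(\R_A\oplus D\oplus D^\vee)^{\otimes k}$, and let $\xi$ be the representation of $GL(V)$ on $\omega(M)$. Consider the $(\vp,\Gamma)$-module $M'=M\otimes_A\omega(M)^\vee$, with trivial actions on the second factor. Then $\omega(M')=\End(\omega(M))$, and $G_x$ acts on its fiber at $x$ by left multiplication.

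Let $E_\eta$ be the linear span of $\xi(G_\eta)$ in the generic fiber of $\omega(M')$. Let $Y$ be the closure of the corresponding point in the Grassmannian. Over a dense open subset of $U$, the scheme $Y$ is a section, and the subbundle which it defines is preserved by $\Sm$. Its fibers are then stable by Proposition \ref{generic}. Theorem \ref{cont} shows that at our arbitrary point $x$ there is a stable subspace $E\in Y_x$. Containing the identity is a closed condition, so $E$ contains the identity. Therefore
\[\xi(G_x)\subset E,\qquad \dim E=\dim E_\eta.\]

For an algebraic subgroup $G$ of $GL_n$, the dual of the span of $\xi(G)$ is the space of functions on $G$ which are polynomials of degree $\leq k$ in the entries of a matrix and of its inverse. Its dimension has order of growth $k^{\dim G}$. Letting $k\ra\infty$, we get (1).

For $k$ large, a function as in (2) has the form $(g_1,\dots,g_m)\mapsto\lambda(\xi(g_1)\otimes\dots\otimes\xi(g_m))$, where $\lambda$ is an $\ov{A}$-linear form on $\omega(M')^{\otimes m}$. This form kills $E_\eta^{\otimes m}$. That is again a closed condition on the Grassmannian, so it kills $E^{\otimes m}$. This proves (2).
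\end{proof}

To compare the reductive groups $H_x$, we need the following known facts. Let $H\subset GL_n$ be a reductive subgroup over an algebraically closed field of characteristic zero. Groups act on tuples by simultaneous conjugation.
\begin{itemize}
\item[(a)] $H$ is conjugate to a subgroup defined over $\ov{\Q}$ (\cite{Ma}, Theorem 10.3).
\item[(b)] $H$ has a finitely generated Zariski dense subgroup, and the morphism $H^m/\!/H\ra GL_n^m/\!/GL_n$ is finite for each $m$ (\cite{Vi}).
\item[(c)] A tuple in $H^m$ has a closed orbit if and only if the Zariski closure of the group which it generates is reductive (\cite{Ri}, Theorem 3.6).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $X$ is affinoid. The closure $\Gm$ of $G_\eta$ agrees with $\Sm$ over $U$. So (3) follows from Proposition \ref{generic} and from Proposition \ref{special} with $m=1$. The same propositions give the statements about dimensions in (1) and (2), with $g=\dim G_\eta$.

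By (a), a Levi subgroup of the geometric generic fiber $G_{\ov{\eta}}$ is conjugate to a group $H\subset GL_{n,\ov{L}}$. The Levi decomposition and the conjugating element spread out over a finite cover of a dense open set. Hence $H_x$ is conjugate to $H$ outside a thin set, which proves (2).

Now let $x$ be arbitrary. Choose a tuple $h_x\in G_x^m$ which generates a dense subgroup of a Levi subgroup of $G_x$. Invariant functions on $GL_n^m$ make sense on $GL(V)^m$, and their values on a tuple depend only on its semisimplification. Thus an invariant function which vanishes on $H^m$ vanishes on $G_\eta^m$, and hence at $h_x$ by Proposition \ref{special}. By (b), the image of $H^m$ in $GL_n^m/\!/GL_n$ is closed. So some $h\in H^m$ has the same image as $h_x$, and we may take the $H$-orbit of $h$ to be closed. By (c), both $h$ and $h_x$ have closed $GL_n$-orbits. They are therefore conjugate, and $H_x$ is conjugate to a subgroup of $H$. This proves (1).

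For general $X$, we may pass to the normalization by Lemma \ref{thin} (1). Then $X$ is normal and geometrically connected. Take a countable affinoid cover, and split its members into geometrically irreducible pieces. Each piece has its own integer $g$ and group $H$. If two pieces meet, their intersection is not thin, so by (2) they have the same $g$ and conjugate groups $H$. By connectedness these are the same for all pieces. We take for $S$ the union of the exceptional sets, and obtain (1) and (2).

Finally, $D_x$ is irreducible if and only if $H_x$ acts irreducibly on $\ov{L}^n$. If this holds at one point, then $H$ acts irreducibly by (1). So (4) follows from (2).
\end{proof}

\begin{corollary}\label{deRham}
In the situation of Theorem \ref{main}, let $x$ be a point at which $D_x$ is de Rham, and let $(r_x,N_x)$ be its Weil--Deligne representation. Then $H$ contains a conjugate of the image of the semisimplification of $r_x$. If $r_x$ is irreducible, then the members of the family are irreducible outside a thin set.
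\end{corollary}
\begin{proof}
By Berger's description of de Rham $(\vp,\Gamma)$-modules and of their submodules \cite{Be2}, the Tannakian category generated by $D_x[1/t]$ is equivalent to the one generated by $(r_x,N_x)$. Hence $H_x$ is conjugate to the Zariski closure of the image of the semisimplification of $r_x$. We apply (1) and (4) of the theorem.
\end{proof}

For example, let $X$ be a geometrically irreducible closed subspace of a global Galois deformation space, and let $D$ come from a decomposition group at $p$. Suppose that $X$ contains one point which is de Rham and of supercuspidal type at that place. Then the points where $D_x$ has a proper nonzero saturated submodule form a thin subset of $X$.

\begin{remark}
In Theorem \ref{main} (1) one cannot replace the groups $H_x$ by the groups $G_x$. Take the unramified family over the disc $v(u)\geq2$ in which Frobenius acts by $\left(\begin{smallmatrix}1+u&1\\0&1\end{smallmatrix}\right)$. Then $G_u\simeq\G_m$ for $u\neq0$, while $G_0\simeq\G_a$. As in part (3), the group $G_0$ lies in the limit of the groups $G_u$, but it is not conjugate to a subgroup of any of them.
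\end{remark}

\begin{remark}
The exceptional set can be Zariski dense, already in rank one. For the universal unramified character over $\G_m$, it contains all roots of unity, and infinitely many of these lie on the affinoid $v(\alpha)=0$. Our argument gives no information on the closure of the exceptional set in the $p$-adic topology.
\end{remark}

\end{document}
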